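\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\PP}{\mathbb P}
\newcommand{\Uad}{\mathcal R_{\rm ad}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mean}{mean}
\allowdisplaybreaks

\title{A Short Approach to the Optimal Control of a Cahn--Hilliard--Darcy System with Mass Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

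\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the results of Sprekels and Wu on the distributed control of a two-dimensional Cahn--Hilliard--Darcy model for tumor growth. The state system is written as one fourth-order equation with a cubic nonlinearity. Its difference quotients are lower-order operators whose norms are square integrable in time. One linear lemma for such operators, together with the energy law, shows that the equation defines an analytic diffeomorphism between solutions and data. This yields global well-posedness and the Fr\'echet differentiability of the control-to-state operator, now into the full space of strong solutions. The same operators give the existence of optimal controls and, by transposition, the adjoint system and the first-order necessary conditions.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor by a phase function that changes rapidly across a thin layer between diseased and healthy tissue. If the cells move according to Darcy's law, one is led to systems of Cahn--Hilliard--Darcy type (see \cite{WLFC}). A drug or a nutrient enters such a system as a mass source, and the choice of a treatment becomes a problem of optimal control.

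Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\bn$. Fix $T>0$, and put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. The state system is
\begin{align}
&\dt\vp+\dv(\vp\bu)=\Delta\mu+S+R &&\text{in }Q,\label{s1}\\
&\mu=-\Delta\vp+f'(\vp),\qquad f(\vp)=\tfrac14\vp^4-\tfrac12\vp^2, &&\text{in }Q,\label{s2}\\
&\bu=-\nabla p+\mu\nabla\vp,\qquad \dv\bu=S &&\text{in }Q,\label{s3}\\
&\dn\vp=\dn\mu=\bu\cdot\bn=0 &&\text{on }\Sigma,\label{s4}\\
&\vp(0)=\vp_0 &&\text{in }\Omega.\label{s5}
\end{align}
The unknowns are the tumor fraction $\vp$, the chemical potential $\mu$, the velocity $\bu$ and the pressure $p$. All pressures in this paper are normalized to have zero mean over $\Omega$. The source $S$ is given, and $R$ is the control.

Strong solutions for $S=R=0$ were constructed in \cite{LTZ,WZ}, and the case $R=0$ was treated by Jiang, Wu and Zheng \cite{JWZ}. For singular potentials, see \cite{Gio,GLRS}. Starting from \cite{JWZ}, Sprekels and Wu \cite{SW} investigated the following problem.

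\medskip\noindent
{\bf (CP)}\quad Minimize
\[
\mathcal J(\vp,R)=\frac{\beta_1}2\|\vp(T)-\vp_\Omega\|_{L^2(\Omega)}^2+\frac{\beta_2}2\|\vp-\vp_Q\|_{L^2(Q)}^2+\frac{\beta_3}2\|R\|_{L^2(Q)}^2
\]
among all pairs $(\vp,R)$ that satisfy \eqref{s1}--\eqref{s5} and
\[
R\in\Uad:=\{R\in L^2(Q):\ R_{\min}\le R\le R_{\max}\ \text{a.e. in }Q\}.
\]

We reprove the three main results of \cite{SW} under the same hypotheses, the first one in a stronger form:
\begin{itemize}
\item[(1)] The control-to-state operator $\mathcal S:R\mapsto\vp$ is real analytic from $L^2(Q)$ into
\[
\mathcal V:=H^1(0,T;L^2(\Omega))\cap C^0([0,T];H^2(\Omega))\cap L^2(0,T;H^4(\Omega)),
\]
and its derivative is given by the linearized system (Theorem \ref{diff}). The result of \cite{SW} is Fr\'echet differentiability into the larger space $\mathcal W:=C^0([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$.
\item[(2)] Problem {\bf (CP)} has a solution (Theorem \ref{exist}).
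\item[(3)] Optimal controls satisfy a variational inequality, which can be expressed through the adjoint state (Theorem \ref{noc} and Corollary \ref{noc2}).
\end{itemize}
No result on Cahn--Hilliard systems is assumed. In particular, we prove the global well-posedness of the state system (Theorem \ref{wp}).

In \cite{SW}, well-posedness is obtained by adapting \cite{JWZ}. Four further series of energy estimates then deal with the difference of two states, the linearized system, the Taylor remainder and the adjoint system. Abatangelo, Cavaterra, Grasselli and Wu \cite{ACGW} extended this theory to variable viscosity and singular potentials, and added second-order conditions; our argument does not cover their setting. The simplification offered here is that one family of linear operators $B_{\vp,\psi}$, with the single bound \eqref{key}, serves every purpose. The choice $\psi=0$ gives the $H^2$ estimate. General $\psi$ gives uniqueness, stability and weak continuity. The choice $\psi=\vp$ gives the derivative, whose transpose gives the adjoint system. The nonlinear problem need not be approximated, and no remainder has to be estimated.

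The individual tools are known. The pressure was eliminated by the Helmholtz--Leray projection in \cite{LTZ} for $S=0$, and the first two estimates in Lemma \ref{apriori} are variants of those in \cite{JWZ}. Viewing a parabolic equation as an analytic diffeomorphism of function spaces is an idea of Kuksin \cite{Ku}, and our surjectivity argument is the classical one of global inversion theory (see \cite[Ch.~3]{AP}). For other phase field systems, whose well-posedness had been established beforehand, the control-to-state operator was differentiated by the implicit function theorem in \cite{ST,CSS}. A common linear lemma for the linearized system and the remainder is used in \cite{CS}.

Section 2 treats the state system, Section 3 the derivative of $\mathcal S$, and Section 4 the problem {\bf (CP)}.

\section{Analysis of the State System}

\subsection{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and we omit $\Omega$ from the names of spaces. In two dimensions, $H^1\subset L^q$ for $q<\infty$ and $H^2\subset L^\infty$. Together with interpolation and Agmon's inequality, this gives
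\begin{align}
\|ab\|_{H^m}&\le C\|a\|_{H^2}\|b\|_{H^m}\qquad(m=0,1,2),\label{prod}\\
\|a\|_{H^2}^2+\|\nabla a\|_{L^\infty}^2&\le C\|a\|_{H^1}\|a\|_{H^3}.\label{agmon}
\end{align}
Let $\PP$ be the orthogonal projection of $(L^2)^2$ onto $\{\bv:\dv\bv=0,\ \bv\cdot\bn=0\}$. Its kernel is $\nabla H^1$, and it is bounded on $(H^1)^2$ (see \cite[Ch.~I, \S1]{Te}).

The operator $A=I-\Delta$ with Neumann boundary condition is self-adjoint in $L^2$, satisfies $A\ge I$, and has a compact inverse. Elliptic regularity gives $\|a\|_{H^{m+2}}\le C\|Aa\|_{H^m}$ for $a\in D(A)$ and $m=0,1,2$. We use the Hilbert spaces
\begin{gather*}
X_0=L^2,\qquad X_1=D(A)=\{a\in H^2:\dn a=0\},\qquad X_{-1}=X_1',\\
X_2=D(A^2)=\{a\in H^4:\dn a=\dn\Delta a=0\},
\end{gather*}
with norms $|a|_j=\|A^ja\|$. The operators $A$ and $\Delta=I-A$ extend to this scale by duality, so that $\langle\Delta^2a,b\rangle=(\Delta a,\Delta b)$ for $a,b\in X_1$. For $j=0,1$ we put
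\[
Y_j=H^1(0,T;X_{j-1})\cap C^0([0,T];X_j)\cap L^2(0,T;X_{j+1}),
\]
and $Y_j(0,t)$ denotes the same space over $(0,t)$, always with the sum of the three norms. By the Lions--Magenes lemma \cite[Ch.~III, Lemma~1.2]{Te}, the continuity in time follows from the other two conditions, and
\begin{equation}\label{LM}
\frac d{dt}|\xi|_j^2=2(\dt\xi,A^2\xi)_{X_{j-1}}\qquad\text{for }\xi\in Y_j.
\end{equation}
Thus $Y_1$ is a closed subspace of $\mathcal V$, and it is a Hilbert space under an equivalent norm.

The following standard lemma is all the linear parabolic theory that we need.

\begin{lemma}\label{lin}
Let $j\in\{0,1\}$ and $B\in L^2(0,T;\mathcal L(X_j,X_{j-1}))$. For all $g\in L^2(0,T;X_{j-1})$ and $\xi_0\in X_j$, the problem
\[
\dt\xi+\Delta^2\xi+B\xi=g,\qquad \xi(0)=\xi_0,
\]
has exactly one solution $\xi\in Y_j$. Moreover,
\begin{equation}\label{linest}
\|\xi\|_{Y_j(0,t)}\le C\big(|\xi_0|_j+\|g\|_{L^2(0,t;X_{j-1})}\big)\qquad\text{for all }t\in(0,T],
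\end{equation}
where $C$ depends only on $T$ and on an upper bound for the norm of $B$.
\end{lemma}

\begin{proof}
Put $\widetilde B=B+I-2A$, so that $\Delta^2+B=A^2+\widetilde B$. The function $k(t)=\|\widetilde B(t)\|_{\mathcal L(X_j,X_{j-1})}$ belongs to $L^2(0,T)$. For $\theta\in[0,1]$, consider the bounded operator
\[
L_\theta:Y_j\to L^2(0,T;X_{j-1})\times X_j,\qquad L_\theta\xi=(\dt\xi+A^2\xi+\theta\widetilde B\xi,\ \xi(0)).
\]
If $L_\theta\xi=(g,\xi_0)$, then \eqref{LM} and Young's inequality yield
\[
\frac d{dt}|\xi|_j^2+|\xi|_{j+1}^2\le2|g|_{j-1}^2+2k^2|\xi|_j^2 .
\]
Gronwall's lemma bounds $\xi$, and the equation then bounds $\dt\xi$. This proves \eqref{linest}, uniformly in $\theta$. The operator $L_0$ is onto: expand the data in eigenfunctions of $A$, solve the scalar equations, and sum the series using \eqref{linest}. By the uniform estimate and the method of continuity \cite[Thm.~5.2]{GT}, $L_1$ is onto as well.
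\end{proof}

\subsection{Reduction to one equation}

From now on we assume:

\smallskip\noindent
(A1)\quad $\vp_0\in X_1$.

\smallskip\noindent
(A2)\quad $S\in L^2(Q)$, and $\mean S(t)=0$ for a.e.\ $t\in(0,T)$.

\smallskip\noindent
Let $\bw(t)=\nabla\omega(t)$, where $\Delta\omega(t)=S(t)$ and $\dn\omega(t)=0$. Then $\|\bw(t)\|_{H^1}\le C\|S(t)\|$.

For $\vp\in\mathcal V$ and $\mu$ as in \eqref{s2}, the conditions $\dn\vp=\dn\mu=0$ mean exactly that $\vp\in Y_1$. The conditions $\dv\bu=S$ and $\bu\cdot\bn=0$ mean that $\bu-\bw=\PP(\bu-\bw)$. Since $\bw$ and $\nabla p$ are gradients, \eqref{s2}--\eqref{s4} are therefore equivalent to $\vp\in Y_1$ and
\begin{equation}\label{aux}
\mu=-\Delta\vp+f'(\vp),\qquad\bu=\bw+\PP(\mu\nabla\vp),\qquad\nabla p=(I-\PP)(\mu\nabla\vp)-\bw .
\end{equation}
By \eqref{prod} and Poincar\'e's inequality, these formulas define a continuous polynomial map $\vp\mapsto(\mu,\bu,p)$ from $Y_1$ into
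\[
Z:=\big(C^0([0,T];L^2)\cap L^2(0,T;H^2)\big)\times L^2(0,T;H^1)^2\times L^2(0,T;H^2).
\]
As $f'(\vp)\nabla\vp=\nabla f(\vp)$, we also have $\bu=\bw-\PP(\Delta\vp\,\nabla\vp)$. Hence, for a.e.\ $t$ and every $\vp\in X_2$,
\begin{equation}\label{red}
\dv(\vp\bu)-\Delta\mu=\Delta^2\vp+N(\vp),\qquad N(\vp):=K\vp+G(\vp,\vp,\vp),
\end{equation}
where the linear operator $K=K(t)$ and the trilinear operator $G$ are given by
\[
Ka=\Delta a+\dv(a\bw),\qquad G(a,b,c)=-\Delta(abc)-\PP(\Delta a\,\nabla b)\cdot\nabla c .
\]
The state system is thus equivalent to the equation $\Phi(\vp)=(S+R,\vp_0)$ for $\vp\in Y_1$, where
\[
\Phi(\vp):=\big(\dt\vp+\Delta^2\vp+N(\vp),\ \vp(0)\big).
\]

For $\vp,\psi\in Y_1$ we introduce the time-dependent linear operator
\[
B_{\vp,\psi}\,\xi:=K\xi+G(\xi,\vp,\vp)+G(\psi,\xi,\vp)+G(\psi,\psi,\xi).
\]
A telescoping sum shows that
\begin{equation}\label{tele}
N(\vp)-N(\psi)=B_{\vp,\psi}(\vp-\psi).
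\end{equation}

\begin{lemma}\label{B}
With a constant depending only on $\Omega$, we have a.e.\ in $(0,T)$
\begin{equation}\label{key}
\|B_{\vp,\psi}\|_{\mathcal L(X_1,X_0)}\le C\Big(1+\|S\|+\|\vp\|_{H^1}\|\vp\|_{H^3}+\|\psi\|_{H^4}\big(\|\vp\|_{H^2}+\|\psi\|_{H^2}\big)\Big).
\end{equation}
In particular, $B_{\vp,\psi}$ is bounded in $\mathcal B:=L^2(0,T;\mathcal L(X_1,X_0))$ when $\vp$ and $\psi$ are bounded in $Y_1$. Moreover, $\Phi:Y_1\to L^2(Q)\times X_1$ is a continuous polynomial, and
\begin{equation}\label{DPhi}
D\Phi(\vp)\xi=\big(\dt\xi+\Delta^2\xi+B_{\vp,\vp}\,\xi,\ \xi(0)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod}, $\|K\xi\|\le C(1+\|S\|)\|\xi\|_{H^2}$. The $L^2$ bound for $\PP$, with \eqref{prod} and \eqref{agmon}, gives
\[
\|G(\xi,\vp,\vp)\|\le C\big(\|\vp\|_{H^2}^2+\|\nabla\vp\|_{L^\infty}^2\big)\|\xi\|_{H^2}\le C\|\vp\|_{H^1}\|\vp\|_{H^3}\|\xi\|_{H^2}.
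\]
The $H^1$ bound for $\PP$, with \eqref{prod} and $H^1\subset L^4$, gives
\begin{equation}\label{tri}
\|G(a,b,c)\|\le C\|abc\|_{H^2}+C\|\Delta a\,\nabla b\|_{H^1}\|\nabla c\|_{H^1}\le C\|a\|_{H^4}\|b\|_{H^2}\|c\|_{H^2}.
\end{equation}
These three estimates prove \eqref{key}. The operator $B_{\vp,\psi}(t)$ depends continuously on $(S(t),\vp(t),\psi(t))\in X_0\times X_2\times X_2$, so it is measurable in $t$. Finally, $K:Y_1\to L^2(Q)$ is bounded and linear, and $G:Y_1^3\to L^2(Q)$ is bounded and trilinear by \eqref{tri}. Formula \eqref{DPhi} is the product rule.
\end{proof}

\subsection{Well-posedness and dependence on the source}

\begin{lemma}\label{apriori}
Let $\vp\in Y_1$ and $\Phi(\vp)=(g,\vp(0))$. Then $\|\vp\|_{Y_1}$ is bounded by a constant that depends only on $\Omega$, $T$ and upper bounds for $\|S\|_{L^2(Q)}$, $\|g\|_{L^2(Q)}$ and $\|\vp(0)\|_{H^2}$.
\end{lemma}

\begin{proof}
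The constants in this proof have the stated dependence. Define $\mu$ and $\bu$ by \eqref{aux}, so that $\dt\vp+\dv(\vp\bu)=\Delta\mu+g$.

\smallskip\noindent{\bf First estimate.}
Let $E=\int_\Omega\big(\frac12|\nabla\vp|^2+f(\vp)+1\big)\,dx$. Since $f(s)+1\ge\frac18s^4+\frac12$, we have
\[
1+\|\vp\|_{H^1}^2+\|\vp\|_{L^4}^4\le CE .
\]
Hence $|\mean\mu|=|\mean f'(\vp)|\le CE$, and $\|\mu\|_{H^1}\le C(\|\nabla\mu\|+E)$ by Poincar\'e's inequality. The function $\vp$ is bounded and lies in $H^1(0,T;L^2)\cap L^2(0,T;X_1)$, so $E$ is absolutely continuous with $E'=(\dt\vp,\mu)$. By \eqref{aux},
\[
(\dv(\vp\bu),\mu)=\|\PP(\mu\nabla\vp)\|^2-(\vp\bw,\nabla\mu).
\]
Testing the equation with $\mu$, we therefore obtain
\begin{align*}
E'+\|\nabla\mu\|^2&\le\|\vp\|_{L^4}\|\bw\|_{L^4}\|\nabla\mu\|+C\|g\|\big(\|\nabla\mu\|+E\big)\\
&\le\tfrac12\|\nabla\mu\|^2+C\big(1+\|S\|^2+\|g\|^2\big)E .
\end{align*}
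Gronwall's lemma bounds $\vp$ in $L^\infty(0,T;H^1)$ and $\mu$ in $L^2(0,T;H^1)$.

\smallskip\noindent{\bf Second estimate.}
We have $A\vp=\mu+2\vp-\vp^3$. By the first estimate, $\|\vp^3\|_{H^1}\le C\|\vp\|_{L^8}^2\|\vp\|_{W^{1,4}}\le C\|\vp\|_{H^2}$. Elliptic regularity and \eqref{agmon} now give
\[
\|\vp\|_{H^3}\le C\big(\|\mu\|_{H^1}+\|\vp\|_{H^2}\big)\le C\big(\|\mu\|_{H^1}+\|\vp\|_{H^3}^{1/2}\big).
\]
Thus $\|\vp\|_{H^3}\le C(1+\|\mu\|_{H^1})$, and $\vp$ is bounded in $L^2(0,T;H^3)$.

\smallskip\noindent{\bf Third estimate.}
By \eqref{key} with $\psi=0$, the two preceding estimates bound $B_{\vp,0}$ in $\mathcal B$. By \eqref{tele}, $\dt\vp+\Delta^2\vp+B_{\vp,0}\,\vp=g$. Lemma \ref{lin} with $j=1$ completes the proof.
\end{proof}

We use the inverse function theorem in the following form \cite[\S15]{De}. A real analytic map between Banach spaces whose derivative at a point is an isomorphism maps a neighborhood of that point bijectively onto an open set, with real analytic inverse. The $C^1$ version would suffice for the results of \cite{SW}.

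\begin{proposition}\label{diffeo}
The map $\Phi:Y_1\to L^2(Q)\times X_1$ is bijective, and $\Phi^{-1}$ is real analytic.
\end{proposition}

\begin{proof}
Let $\vp,\psi\in Y_1$. By \eqref{tele}, the difference $\vp-\psi$ solves the problem of Lemma \ref{lin} with $j=1$, $B=B_{\vp,\psi}$ and data $\Phi(\vp)-\Phi(\psi)$. Hence
\begin{equation}\label{lip}
\|\vp-\psi\|_{Y_1}\le C\|\Phi(\vp)-\Phi(\psi)\|_{L^2(Q)\times X_1}.
\end{equation}
By Lemmas \ref{B} and \ref{apriori}, $C$ is uniform as long as $\Phi(\vp)$ and $\Phi(\psi)$ stay in a bounded set.

It follows that $\Phi$ is injective. Its range is closed: if $\Phi(\vp_n)$ converges, then $(\vp_n)$ is a Cauchy sequence by \eqref{lip}, and $\Phi$ is continuous. By \eqref{DPhi} and Lemma \ref{lin}, $D\Phi(\vp)$ is an isomorphism for every $\vp$. So the range is also open, and $\Phi^{-1}$ is analytic on it. Being nonempty, open and closed, the range is the whole space.
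\end{proof}

\begin{theorem}\label{wp}
Assume {\rm (A1)} and {\rm (A2)}. For each $R\in L^2(Q)$, the system \eqref{s1}--\eqref{s5} has exactly one solution with $\vp\in\mathcal V$ and $(\mu,\bu,p)\in Z$. For each $\widehat R>0$ there is a constant $M$, depending only on $\Omega$, $T$, $\|\vp_0\|_{H^2}$, $\|S\|_{L^2(Q)}$ and $\widehat R$, with the following property. If $\|R_i\|_{L^2(Q)}\le\widehat R$ for $i=1,2$, then the corresponding solutions have norm at most $M$ in $\mathcal V\times Z$, and
\[
\big\|(\vp_1,\mu_1,\bu_1,p_1)-(\vp_2,\mu_2,\bu_2,p_2)\big\|_{(\mathcal V\times Z)(0,t)}\le M\|R_1-R_2\|_{L^2(0,t;L^2)}
\]
for all $t\in(0,T]$, the norm on the left being taken over $(0,t)$.
\end{theorem}

\begin{proof}
The solution is $\vp=\Phi^{-1}(S+R,\vp_0)$, completed by \eqref{aux}. It is bounded by Lemma \ref{apriori}. The estimate for $\vp_1-\vp_2$ is \eqref{linest} with $B=B_{\vp_1,\vp_2}$ and data $(R_1-R_2,0)$. The other components are controlled through \eqref{aux}, since \eqref{prod} gives, for a.e.\ time,
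\begin{gather*}
\|\mu_1-\mu_2\|_{H^m}\le C\|\vp_1-\vp_2\|_{H^{m+2}}\qquad(m=0,2),\\
\|\mu_1\nabla\vp_1-\mu_2\nabla\vp_2\|_{H^1}\le C\big(\|\mu_1-\mu_2\|_{H^2}+\|\mu_2\|_{H^2}\|\vp_1-\vp_2\|_{H^2}\big).\qedhere
\end{gather*}
\end{proof}

\section{Differentiability of the Control-to-State Operator}

By Theorem \ref{wp}, the control-to-state operator is defined on all of $L^2(Q)$, and
\begin{equation}\label{cts}
\mathcal S(R)=\Phi^{-1}(S+R,\vp_0).
\end{equation}
Fix $R^*\in L^2(Q)$, let $(\vp^*,\mu^*,\bu^*,p^*)$ be the corresponding solution, and write $B_*=B_{\vp^*,\vp^*}$.

\subsection{The linearized system}

For $h\in L^2(Q)$, the linearized system reads
\begin{align}
&\dt\xi+\dv(\vp^*\bv)+\dv(\xi\bu^*)=\Delta\eta+h&&\text{in }Q,\label{l1}\\
&\eta=-\Delta\xi+f''(\vp^*)\xi&&\text{in }Q,\label{l2}\\
&\bv=-\nabla q+\eta\nabla\vp^*+\mu^*\nabla\xi,\qquad\dv\bv=0&&\text{in }Q,\label{l3}\\
&\dn\xi=\dn\eta=\bv\cdot\bn=0&&\text{on }\Sigma,\label{l4}\\
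&\xi(0)=0&&\text{in }\Omega.\label{l5}
\end{align}

\begin{lemma}\label{linsys}
Assume {\rm (A1)} and {\rm (A2)}. The system \eqref{l1}--\eqref{l5} has exactly one solution with $\xi\in\mathcal V$, $\bv\in L^2(Q)^2$ and $q\in L^2(0,T;H^1)$. It satisfies $\xi=D\Phi(\vp^*)^{-1}(h,0)$, and the map $h\mapsto(\xi,\eta,\bv,q)$ is linear and bounded from $L^2(Q)$ into $\mathcal V\times Z$.
\end{lemma}

\begin{proof}
As in the derivation of \eqref{aux}, the relations \eqref{l2}--\eqref{l4} are equivalent to $\xi\in Y_1$, \eqref{l2} and
\begin{equation}\label{v}
\bv=\PP(\eta\nabla\vp^*+\mu^*\nabla\xi),\qquad\nabla q=(I-\PP)(\eta\nabla\vp^*+\mu^*\nabla\xi).
\end{equation}
In other words, $(\eta,\bv,q)\in Z$ is the derivative of the polynomial map \eqref{aux} at $\vp^*$ in the direction $\xi$. Differentiating \eqref{red} at $\vp^*(t)$, we obtain for a.e.\ $t$ and every $\xi\in X_2$
\begin{equation}\label{dred}
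\dv(\vp^*\bv)+\dv(\xi\bu^*)-\Delta\eta=\Delta^2\xi+B_*\xi,
\end{equation}
with $\eta$ and $\bv$ given by \eqref{l2} and \eqref{v}. So \eqref{l1} and \eqref{l5} say that $D\Phi(\vp^*)\xi=(h,0)$, and Lemma \ref{lin} applies.
\end{proof}

\subsection{Fr\'echet differentiability and analyticity of $\mathcal S$}

\begin{theorem}\label{diff}
Assume {\rm (A1)} and {\rm (A2)}. The operator $\mathcal S:L^2(Q)\to\mathcal V$ is real analytic. In particular, it is Fr\'echet differentiable at every $R^*\in L^2(Q)$, as a map into $\mathcal V$ and hence into $\mathcal W$. For every $h\in L^2(Q)$,
\[
D\mathcal S(R^*)h=\xi,
\]
where $(\xi,\eta,\bv,q)$ is the solution of \eqref{l1}--\eqref{l5}.
\end{theorem}

\begin{proof}
Analyticity follows from \eqref{cts} and Proposition \ref{diffeo}. The chain rule gives $D\mathcal S(R^*)h=D\Phi(\vp^*)^{-1}(h,0)$, which equals $\xi$ by Lemma \ref{linsys}.
\end{proof}

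\section{The Optimal Control Problem}

For the data of {\bf (CP)} we require:

\smallskip\noindent
(A3)\quad $\beta_1,\beta_2,\beta_3\ge0$, $\ \vp_\Omega\in L^2(\Omega)$, $\ \vp_Q\in L^2(Q)$, and $R_{\min},R_{\max}\in L^\infty(Q)$ with $R_{\min}\le R_{\max}$ a.e.\ in $Q$.

\smallskip\noindent
Then $\Uad$ is nonempty, convex and weakly compact in $L^2(Q)$, and $\mathcal J$ is a continuous convex quadratic functional on $Y_1\times L^2(Q)$.

\subsection{Existence}

\begin{theorem}\label{exist}
Under the assumptions {\rm (A1)--(A3)}, problem {\bf (CP)} has a solution.
\end{theorem}

\begin{proof}
Let $(R_n)\subset\Uad$ be a minimizing sequence. The states $\vp_n=\mathcal S(R_n)$ are bounded in $Y_1$ by Lemma \ref{apriori}. Along a subsequence, $R_n\rightharpoonup R\in\Uad$ in $L^2(Q)$ and $\vp_n\rightharpoonup\vp$ in $Y_1$. The embedding $Y_1\subset L^2(0,T;X_1)$ is compact by the Aubin--Lions lemma \cite[Cor.~4]{Si}. Therefore \eqref{tele} and Lemma \ref{B} give
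\[
\|N(\vp_n)-N(\vp)\|_{L^1(0,T;L^2)}\le\|B_{\vp_n,\vp}\|_{\mathcal B}\,\|\vp_n-\vp\|_{L^2(0,T;X_1)}\to0 .
\]
The other terms in the equation $\Phi(\vp_n)=(S+R_n,\vp_0)$ converge weakly, by linearity. Hence $\vp=\mathcal S(R)$. Since $\mathcal J$ is weakly lower semicontinuous, $(\vp,R)$ is optimal.
\end{proof}

\subsection{First-order necessary optimality conditions}

\begin{theorem}\label{noc}
Assume {\rm (A1)--(A3)}, and let $R^*$ be an optimal control with state $\vp^*$. For every $R\in\Uad$,
\begin{equation}\label{vi}
\beta_1\big(\vp^*(T)-\vp_\Omega,\xi(T)\big)+\beta_2\int_Q(\vp^*-\vp_Q)\,\xi\,dx\,dt+\beta_3\int_QR^*(R-R^*)\,dx\,dt\ge0,
\end{equation}
where $\xi$ is the first component of the solution of \eqref{l1}--\eqref{l5} with $h=R-R^*$.
\end{theorem}

\begin{proof}
The function $s\mapsto\mathcal J(\mathcal S(R^*+sh),R^*+sh)$ attains its minimum over $[0,1]$ at $s=0$. By Theorem \ref{diff}, its derivative there is the left-hand side of \eqref{vi}.
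\end{proof}

To remove $\xi$ from \eqref{vi}, we use the adjoint system of \cite{SW}:
\begin{align}
&-\dt p_1-\bu^*\cdot\nabla p_1+\Delta p_2-f''(\vp^*)p_2+\bp_3\cdot\nabla\mu^*=\beta_2(\vp^*-\vp_Q)&&\text{in }Q,\label{a1}\\
&p_2=\Delta p_1+\bp_3\cdot\nabla\vp^*,\qquad\bp_3=\nabla p_4-p_1\nabla\vp^*,\qquad\dv\bp_3=0&&\text{in }Q,\label{a2}\\
&\dn p_1=\dn p_2=\bp_3\cdot\bn=0&&\text{on }\Sigma,\label{a3}\\
&p_1(T)=\beta_1(\vp^*(T)-\vp_\Omega)&&\text{in }\Omega,\label{a4}
\end{align}
with $\mean p_4=0$. The final datum is only in $L^2$, so \eqref{a1} and the condition $\dn p_2=0$ are understood weakly: for a.e.\ $t$ and all $\psi\in X_1$,
\begin{equation}\label{weak}
-\langle\dt p_1,\psi\rangle+\big(p_2,\Delta\psi-f''(\vp^*)\psi\big)+\big(\bp_3\cdot\nabla\mu^*-\bu^*\cdot\nabla p_1,\psi\big)=\beta_2(\vp^*-\vp_Q,\psi).
\end{equation}

\begin{lemma}\label{adj}
Under the assumptions {\rm (A1)--(A3)}, the adjoint system has exactly one weak solution with
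\[
p_1\in Y_0,\qquad p_2\in L^2(Q),\qquad\bp_3\in L^2(0,T;H^1)^2,\qquad p_4\in L^2(0,T;H^2).
\]
If $B_*'(t)\in\mathcal L(X_0,X_{-1})$ denotes the transpose of $B_*(t)$, then
\begin{equation}\label{abs}
-\dt p_1+\Delta^2p_1+B_*'p_1=\beta_2(\vp^*-\vp_Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $p_1\in Y_0$. The relations \eqref{a2} and $\bp_3\cdot\bn=0$ determine the other unknowns:
\[
\bp_3=-\PP(p_1\nabla\vp^*),\qquad\nabla p_4=(I-\PP)(p_1\nabla\vp^*),\qquad p_2=\Delta p_1+\bp_3\cdot\nabla\vp^* .
\]
They have the asserted regularity by \eqref{prod}, because $\vp^*\in C^0([0,T];H^2)$.

Now let $\psi\in X_2$, and define $\eta$ and $\bv$ by \eqref{l2} and \eqref{v} with $\xi=\psi$. We use \eqref{dred}, integration by parts, the symmetry of $\PP$, and the orthogonality of $\bp_3$ to $\nabla(\mu^*\psi)$. For a.e.\ $t$, this gives
\begin{align*}
\langle\Delta^2p_1+B_*'p_1,\psi\rangle
&=(\bv,p_1\nabla\vp^*)-(\bu^*\cdot\nabla p_1,\psi)-(\eta,\Delta p_1)\\
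&=-(\eta\nabla\vp^*+\mu^*\nabla\psi,\bp_3)-(\bu^*\cdot\nabla p_1,\psi)-(\eta,\Delta p_1)\\
&=-(p_2,\eta)+(\bp_3\cdot\nabla\mu^*-\bu^*\cdot\nabla p_1,\psi).
\end{align*}
Here $-\eta=\Delta\psi-f''(\vp^*)\psi$, so the first and last expressions are continuous in $\psi\in X_1$. As $X_2$ is dense in $X_1$, \eqref{weak} is equivalent to \eqref{abs}. Transposition preserves norms, so $B_*'\in L^2(0,T;\mathcal L(X_0,X_{-1}))$. After reversing time, Lemma \ref{lin} with $j=0$ shows that \eqref{abs}, \eqref{a4} has exactly one solution in $Y_0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{SW}, the test space in \eqref{weak} is written as $H^2(\Omega)$, and $\dt p_1$ takes values in its dual. This has to be read as $X_1$, the space spanned by the Neumann eigenfunctions of the Galerkin scheme used there. Indeed, for a smooth solution of \eqref{a1}--\eqref{a4} and a general $\psi\in H^2(\Omega)$, Green's formula produces the additional term $\int_\Gamma p_2\,\dn\psi$, and $p_2$ need not vanish on $\Gamma$.
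\end{remark}

\begin{corollary}\label{noc2}
Assume {\rm (A1)--(A3)}, and let $R^*$ be an optimal control with adjoint state $p_1$. Then
\begin{equation}\label{vi2}
\int_Q(p_1+\beta_3R^*)(R-R^*)\,dx\,dt\ge0\qquad\text{for all }R\in\Uad .
\end{equation}
\end{corollary}

\begin{proof}
Let $h=R-R^*$, and let $\xi$ be as in Theorem \ref{noc}, so that $\dt\xi+\Delta^2\xi+B_*\xi=h$ and $\xi(0)=0$. Both $\xi$ and $p_1$ belong to $Y_0$. Polarizing \eqref{LM} and using \eqref{abs}, we find
\[
\frac d{dt}(p_1,\xi)=\langle\dt p_1,\xi\rangle+(p_1,\dt\xi)=(p_1,h)-\beta_2(\vp^*-\vp_Q,\xi).
\]
Integration over $(0,T)$ and \eqref{a4} show that the first two terms in \eqref{vi} add up to $\int_Qp_1h\,dx\,dt$.
\end{proof}

\begin{remark}
If $\beta_3>0$, then \eqref{vi2} identifies $R^*$ with the projection of $-p_1/\beta_3$ onto $\Uad$. That is, $R^*=\max\{R_{\min},\min\{-p_1/\beta_3,R_{\max}\}\}$ a.e.\ in $Q$.
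\end{remark}

\end{document}
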